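\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}
\title{\bfseries Positively curved homotopy nine-spheres\\ from the Gauss equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
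\maketitle
\vspace{-2em}

\begin{abstract}
A homotopy nine-sphere carries positive sectional curvature if its real Dirac index is zero, and does not carry nonnegative sectional curvature otherwise. We give a short proof of this theorem of Chen--Deng--Ni--Zhang and He--Liu--Yau. Each sphere of index zero is the quotient by $S^3$ of the sphere bundle of an equivariant rank-four vector bundle over $S^9$. We realize the base as a long convex hypersurface and cut the sphere bundle out of the vector bundle by a single equation. Positive curvature then follows from the formulas of Gauss and O'Neill, and no metrics are glued or smoothed. The smooth types are read off from the definition of plumbing and from the framed bordism class of $\SU(3)$, without any mapping class calculation.
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns the existence of positively curved metrics on homotopy nine-spheres. It belongs to the general problem of deciding which of the smooth structures on a sphere, first found by Milnor \cite{Milnor}, are compatible with a given curvature condition.

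Nonnegative sectional curvature was obtained on one exotic seven-sphere by Gromoll and Meyer \cite{GM}, on the Milnor spheres by Grove and Ziller \cite{GZ}, and on all seven-spheres by Goette, Kerin and Shankar \cite{GKS}. Dimension nine has two further features. Hitchin's index excludes half of the eight smooth types \cite{Hitchin}. The other half contains the Kervaire sphere, whose cohomogeneity one action preserves no nonnegatively curved metric \cite{GVWZ}.

He, Liu and Yau \cite{HLY7} recently obtained positive curvature on all homotopy seven-spheres by gluing two positively curved disks. Their method was extended to other representations of $S^3$ in \cite{DHZ,GG}. It led to the following result of Chen, Deng, Ni and Zhang \cite[Theorem 1.2]{CDNZ}, also proved by He, Liu and Yau \cite{HLY9}.

Let $\Theta_9$ be the group of oriented homotopy nine-spheres and $\alpha:\Theta_9\to\Z/2$ the real Dirac index. Denote by $K$ the Kervaire sphere, which bounds the plumbing of two tangent disk bundles of $S^5$. Denote by $C_\eta$ the Bredon product of $\eta$ with the exotic eight-sphere.

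\begin{theorem}[Classification]\label{thm:main}
The homotopy nine-spheres that carry a smooth metric with $\sec>0$ are exactly the four elements of
\[
\ker\alpha=\{0,K,C_\eta,K+C_\eta\}.
\]
None of the remaining four carries a smooth metric with $\sec\ge0$.
\end{theorem}

Our aim is a short and complete proof. Let the unit quaternions $S^3$ act on the unit sphere $S^9\subset\R^2\oplus\Hh^2$ by left multiplication on $\Hh^2$. Write points as $(t,x)$, with $t\in\R$ and $x\in\R\oplus\Hh^2$, and call $(\pm1,0)$ the poles. A smooth $S^3$-equivariant Euclidean vector bundle $E\to S^9$ is \emph{admissible} if its fibers over both poles are isomorphic to $\Hh$ with left multiplication. The action on the unit sphere bundle $S(E)$ is then free (Lemma~\ref{lem:subgroup}), and we put $\Sigma(E)=S(E)/S^3$.

\begin{theorem}[Curvature of the quotients]\label{thm:curvature}
For every admissible bundle $E$, the manifold $\Sigma(E)$ has a smooth metric with $\sec>0$.
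\end{theorem}

The metric is easily described. We stretch $S^9$ into a convex hypersurface $\{|x|^2=P(t)\}$, keeping fixed a round cap that contains all the curvature of a connection on $E$. In the total space of $E$, with its connection metric, we take the hypersurface
\[
|v|^2=r^2-\Lambda r^4t\qquad(\Lambda\text{ large},\ r\text{ small})
\]
and divide by $S^3$. Over the cap the right side is concave, and the Gauss equation makes every plane positive. Elsewhere the connection is flat and the loss of concavity is proportional to $-P'$, which is small when the base is long.

On the topological side, the manifolds $\Sigma(E)$ form a subgroup of $\Theta_9$. So we only need one bundle that gives $K$ and one that gives some class outside $bP_{10}$. Both come from the fibration $\SU(3)\to S^5$.

We now compare this with the earlier proofs. In \cite{CDNZ}, two classes are obtained from pairs of disks and the third from a cylinder with two caps. The smooth types are found through smoothing theory and the relative mapping class group of $S^3\times D^5$. The proof in \cite{HLY9} uses two disks for each class and also computes in this mapping class group. Liu, Liu and Yau \cite{LLY} treat all the transitions together by means of a rank-four bundle, and take the nine-dimensional identifications from \cite{HLY9}. Their Theorem~A contains the statement of Theorem~\ref{thm:curvature}, and even gives strongly positive curvature, which we do not address. Each of these proofs computes the curvature tensor of a warped connection metric, builds a second disk from radial profiles, matches boundary data, and applies a gluing theorem such as \cite{RW}. None of these four steps occurs below. Smoothing theory and mapping class groups are replaced by one framed bordism.

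Several ideas are borrowed. From \cite{HLY7} we take the free quotient of a bundle with small fibers, the concave radius over a cap, and the restriction to horizontal planes outside the cap. Positive curvature on small sphere bundles inside a vector bundle, under a Hessian condition, goes back to Tapp \cite{Tapp}. Equivariant clutching and its use for Kervaire spheres come from Dur\'an--Rigas \cite{DR} and Speran\c ca \cite{Speranca}, and the subgroup property appears in \cite{GG2,LLY}. The map $a$ of Section~\ref{sec:kervaire} and the tube twist of Section~\ref{sec:su3} are versions of those in \cite{CDNZ,HLY9}. What is new is the global hypersurface construction with its two estimates, and the recognition of the tube twist by means of $\SU(3)$. No result of the recent papers just discussed is used in the proof.

Section~\ref{sec:index} states the classical inputs and proves the obstruction. Sections~\ref{sec:bundles}--\ref{sec:su3} treat the smooth models. The metric is defined in Section~\ref{sec:metric}, and Section~\ref{sec:curvature} estimates its curvature and concludes the proof.

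\paragraph{Notation.}
Left and right multiplication by $q$ on $\Hh$ are $L_q$ and $R_q$. For an $S^3$-manifold $Y$, the \emph{product bundle} is $Y\times\Hh$ with the action $q(y,v)=(qy,qv)$. We put $R(A_1,A_2,A_3,A_4)=\langle R(A_1,A_2)A_3,A_4\rangle$ and $\cK(A_1,A_2)=R(A_1,A_2,A_2,A_1)$, with the sign that makes $\cK$ positive on the round sphere. The Gauss equation for a regular level set $S$ of a function $\Phi$ reads
\begin{equation}\label{eq:gauss}
\cK_S(A_1,A_2)=\cK(A_1,A_2)+\frac{\det\bigl(\Hess\Phi(A_i,A_j)\bigr)_{i,j=1,2}}{|\nabla\Phi|^2}.
\end{equation}

\section{The smooth types and the Dirac index}\label{sec:index}
\subsection{Classical inputs}
We identify the stable stem $\pi_n^s$ with the bordism group of stably framed $n$-manifolds and use Toda's names for its elements. The following published facts will be needed.
\begin{enumerate}
\item[(T1)] The group $\Theta_9$ has order eight. Choosing a stable framing defines a homomorphism $p:\Theta_9\to\pi_9^s/\im J$ with kernel $bP_{10}=\{0,K\}$, and $K\ne0$ \cite{Kervaire,KM}.
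\item[(T2)] The index $\alpha:\Theta_9\to\Z/2$ is a surjective homomorphism. If $\alpha(\Sigma)\ne0$, every metric on $\Sigma$ has a nonzero harmonic spinor \cite{Hitchin}.
\item[(T3)] The group $\pi_9^s\cong(\Z/2)^3$ has basis $\nu^3,\eta\epsilon,\mu$. One has $\eta\bar\nu=\nu^3$, and $\im J=\{0,\nu^3+\eta\epsilon\}$ \cite{Toda,Adams}.
\item[(T4)] With its left-invariant framing, $\SU(3)$ represents the element $\bar\nu\in\pi_8^s$ of order two \cite{Steer,Wood}; see also \cite{Ossa}. By inversion, the same holds for the right-invariant framing.
\item[(T5)] The Bredon product corresponds under $p$ to composition \cite{Bredon}. Since the exotic eight-sphere represents $\epsilon$ modulo $\im J$, this gives $p(C_\eta)=[\eta\epsilon]$.
\end{enumerate}
The last fact serves only to match our list of classes with the notation of Theorem~\ref{thm:main}.

\subsection{The obstruction}
The following argument is standard.

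\begin{proposition}\label{prop:obstruction}
If a homotopy nine-sphere $\Sigma$ has a metric with $\sec\ge0$, then $\alpha(\Sigma)=0$.
\end{proposition}
\begin{proof}
A closed simply connected manifold is not flat. Hence $\Scal\ge0$, with strict inequality somewhere. A harmonic spinor $\zeta$ satisfies the Lichnerowicz identity $\int_\Sigma(|\nabla\zeta|^2+\frac14\Scal|\zeta|^2)=0$. It is therefore parallel and has a zero, so it vanishes. Now apply (T2).
\end{proof}

\section{Admissible bundles and their quotients}\label{sec:bundles}
\subsection{The attaching map}
Suppose that $S^9=Y_1\cup Y_2$, where $Y_1,Y_2$ are compact invariant domains meeting in their common smooth boundary $Z$. A \emph{transition} is a smooth map $\theta:Z\to\SO(\Hh)$ such that
\[
\theta(qz)=L_q\,\theta(z)\,L_q^{-1}\qquad(q\in S^3).
\]
Transitions form a group under pointwise composition. Given $\theta$, extend it constantly along an invariant collar and attach $Y_1\times\Hh$ to $Y_2\times\Hh$ by $(z,v)\mapsto(z,\theta(z)v)$. This map is equivariant, so the result is an admissible bundle $E_\theta$.

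The map $[y,v]\mapsto v^{-1}y$ identifies $(Y_i\times S^3)/S^3$ with $Y_i$, with inverse $y\mapsto[y,1]$. Consequently
\begin{equation}\label{eq:attach}
\Sigma(E_\theta)=Y_1\cup_{f_\theta}Y_2,\qquad
f_\theta:\partial Y_1\to\partial Y_2,\quad f_\theta(z)=\bigl(\theta(z)1\bigr)^{-1}z.
\end{equation}
Here $f_\theta$ is induced by the orientation-preserving equivariant diffeomorphism $(z,v)\mapsto(z,\theta(z)v)$ of $Z\times S^3$. Thus $f_\theta$ is an orientation-preserving diffeomorphism, and
\begin{equation}\label{eq:hom}
f_{\theta'\theta}=f_{\theta'}\circ f_\theta.
\end{equation}

\subsection{The subgroup of quotients}
\begin{lemma}\label{lem:subgroup}
An admissible bundle is isomorphic to the product bundle over the complement of either pole. In particular $S^3$ acts freely on $S(E)$. The manifolds $\Sigma(E)$ are homotopy spheres, and their classes form a subgroup $\mathcal S\subset\Theta_9$.
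\end{lemma}
\begin{proof}
Averaging gives an invariant metric connection on $E$. Parallel transport along the meridians issuing from a pole is an equivariant isometric trivialization away from the opposite pole. This proves the first two assertions.

Along the equator $S^8=\{t=0\}$, the two trivializations differ by an equivariant map $\theta:S^8\to\mathrm O(\Hh)$. At a fixed point of $S^8$ its value commutes with every $L_q$ and is thus a right multiplication. Hence $\theta$ takes values in $\SO(\Hh)$. So the admissible bundles are exactly the bundles $E_\theta$ for the decomposition into hemispheres, and $\Sigma(E_\theta)=D^9\cup_{f_\theta}D^9$. Composition of attaching maps corresponds to connected sum of twisted spheres. By \eqref{eq:hom}, $\mathcal S$ is the image of a homomorphism.
\end{proof}

\section{A bundle for the Kervaire sphere}\label{sec:kervaire}
Let $S^3$ act on $S^4\subset\R\oplus\Hh$ by $q(s,w)=(s,qw)$. Choose a smooth nondecreasing function $\vartheta:[-1,1]\to[0,\pi]$ equal to $0$ near $-1$ and to $\pi$ near $1$. The formula
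\[
a(s,w)=w\,e^{i\vartheta(s)}w^{-1}
\]
defines a smooth map $a:S^4\to S^3$, constant near the two points where $w=0$. It satisfies $a(qy)=qa(y)q^{-1}$. It is a suspension of the Hopf map $w\mapsto wiw^{-1}$, and so generates $\pi_4(S^3)=\Z/2$.

The bundle $TS^5$ is associated with $\SU(3)\to S^5$ through the representation $\R\oplus\Hh$ of $\SU(2)=S^3$. As $S^5$ is not parallelizable, this principal bundle is nontrivial. Therefore $y\mapsto\diag(1,L_{a(y)})$ is a clutching map for $TS^5$.

\begin{proposition}\label{prop:kervaire}
The subgroup $\mathcal S$ contains $K$.
\end{proposition}
\begin{proof}
Define diffeomorphisms of $S^4\times S^4$ by
\[
F_1(y_1,y_2)=(y_1,a(y_1)y_2),\qquad F_2(y_1,y_2)=(a(y_2)y_1,y_2).
\]
The plumbing of two tangent disk bundles of $S^5$ consists of a central block $D^5\times D^5$ and two further copies of $D^5\times D^5$. One is attached along $S^4\times D^5$ by the formula for $F_1$, and the other along $D^5\times S^4$ by the formula for $F_2$. Its boundary is therefore
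\begin{equation}\label{eq:plumbing}
K=(D^5\times S^4)\cup_{F_2^{-1}F_1}(S^4\times D^5),
\end{equation}
as in \cite{Milnor59}.

Now write $\R^2\oplus\Hh^2=(\R\oplus\Hh)^2$ and split $S^9$ equivariantly into $Y_1=D^5\times S^4$ and $Y_2=S^4\times D^5$. On $Z=S^4\times S^4$ we have the transitions $\theta_1=L_{a(y_1)}^{-1}$ and $\theta_2=L_{a(y_2)}$. The map $\varphi(y)=a(y)y$ of $S^4$ is $(s,w)\mapsto(s,we^{i\vartheta(s)})$. Scaling $\vartheta$ to zero is an isotopy from $\varphi$ to the identity. By \eqref{eq:attach},
\[
f_{\theta_1}=(\varphi\times\id)\circ F_1,\qquad
f_{\theta_2}=(\id\times\varphi^{-1})\circ F_2^{-1}.
\]
Hence $f_{\theta_2\theta_1}$ is isotopic to $F_2^{-1}F_1$, and \eqref{eq:plumbing} gives $\Sigma(E_{\theta_2\theta_1})\cong K$.
\end{proof}

\section{A bundle for a class outside \texorpdfstring{$bP_{10}$}{bP10}}\label{sec:su3}
The second model is a fiber sum of $S^9$ with a three-sphere bundle over $S^6$ whose framed bordism class is known.

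\subsection{A framed bundle over the six-sphere}
Let $\varpi:\SU(3)\to S^5$ be the map $g\mapsto ge_1$. Let $Q\to S^6$ be the pullback of this principal $S^3$-bundle by the suspended Hopf map $\eta_5:S^6\to S^5$. Write
\[
Q=(D^6_+\times S^3)\cup(D^6_-\times S^3),\qquad (y,q)_+\sim(y,c(y)q)_-,
\]
with $c:\partial D^6\to S^3$ smooth. We arrange that the center of $D^6_+$ maps to $e_1$, and that its fiber is identified with $\varpi^{-1}(e_1)=\SU(2)=S^3$ by the identity. The \emph{product framing} of $D^6\times S^3$ will mean the constant framing of $D^6$ together with the right-invariant framing of $S^3$.

\begin{lemma}\label{lem:Q}
There is a stable framing of $Q$ that represents $\nu^3$ and restricts, up to homotopy, to the product framing on $D^6_+\times S^3$.
\end{lemma}
\begin{proof}
Let $T^v$ be the vertical tangent bundle of $\varpi$, so that $T\SU(3)\cong T^v\oplus\varpi^*TS^5$. The right-invariant framing of $\SU(3)$ and the standard stable framing of $S^5$ determine a stable framing of $T^v$. For a stably framed manifold $N$ and a smooth map $f:N\to S^5$, the total space $f^*\SU(3)$ thereby acquires a stable framing. Applying the same construction to bordisms shows that its class depends only on the framed bordism class of $(N,f)$ over $S^5$. This is the usual bundle transfer.

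The class of $(N,f)$ is determined by that of $N$ and that of the framed preimage of a regular value. Give $S^6$ its standard framing and $S^1$ the framing that represents $\eta$. Then $(S^6,\eta_5)$ and $(S^1\times S^5,\mathrm{pr}_2)$ both have invariants $(0,\eta)$. By (T4) and (T3),
\[
[Q]=[S^1\times\SU(3)]=\eta\bar\nu=\nu^3.
\]

It remains to examine the framing along the fiber $\SU(2)$, which is a deformation retract of $D^6_+\times S^3$. Choose a basis of $\mathfrak{su}(3)$ extending one of $\mathfrak{su}(2)$. The right-invariant fields $g\mapsto\xi g$ with $\xi\in\mathfrak{su}(2)$ restrict to the right-invariant framing of the fiber. The other five project to the vectors $\xi ge_1=\xi e_1$, which are constant along the fiber. So we obtain the product framing, up to a constant change of basis. Such a change alters $[Q]$ at most by a sign, and $\nu^3$ has order two.
\end{proof}

\subsection{The fiber sum}
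\begin{proposition}\label{prop:su3}
The subgroup $\mathcal S$ contains a class $\Sigma_Q$ with $p(\Sigma_Q)=[\nu^3]\ne0$.
\end{proposition}
\begin{proof}
Take $D^6$ to be the disk of radius $1/2$ in $\R^2\oplus\Hh$, and define an embedding
\[
\psi:D^6\times S^3\to S^9,\qquad
\psi(y,q)=\bigl(y',\sqrt{1-|y|^2}\,q,\,qw\bigr),\quad y=(y',w).
\]
It satisfies $q'\psi(y,q)=\psi(y,q'q)$. Let $Y_2$ be its image and $Y_1$ the closure of the complement. The map $\theta(\psi(y,q))=R_{c(y)}^{-1}$ is constant on orbits and its values commute with left multiplications, so it is a transition. By \eqref{eq:attach},
\[
f_\theta(\psi(y,q))=\psi(y,c(y)q).
\]
Thus $\Sigma_Q:=\Sigma(E_\theta)$ is obtained by deleting the interiors of $Y_2\subset S^9$ and $D_+^6\times S^3\subset Q$ and identifying the boundaries through $\psi$.

We claim that $\psi$ carries the product framing to the standard stable framing of $S^9$, up to homotopy. It suffices to check this at the points $\psi(0,q)=(0,q,0)$. There the directions $(y',w)$ of $D^6$ map to $(y',0,qw)$. The right-invariant fields $iq,jq,kq$, together with the outward normal $q$ of $S^9$, are the images of the standard basis of the middle summand under $R_q$. Up to a fixed ordering, the two framings therefore differ by
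\[
q\longmapsto\diag(I_2,R_q,L_q)\in\SO(10).
\]
Let $\kappa(v)=\bar v$, so that $\kappa R_q\kappa=L_q^{-1}$. Conjugation by $\diag(-1,1,\kappa,I_4)$, an element of the connected group $\SO(10)$, shows that this map is homotopic to $\diag(I_2,L_q^{-1},L_q)$. Since block sum induces addition in $\pi_3\SO(10)$, the latter map is null-homotopic. This proves the claim.

Attach $Q\times[0,1]$ to $S^9\times[-1,0]$ by identifying the two tubes at level $0$ through $\psi$, and round the corners. The boundary of the resulting ten-manifold is the disjoint union of $S^9$, $Q$ and $\Sigma_Q$. By the claim and Lemma~\ref{lem:Q}, the two stable framings combine to one on this manifold. The standard framing of $S^9$ bounds, so $\Sigma_Q$ has a stable framing representing $\nu^3$. By (T3), $\nu^3\notin\im J$.
\end{proof}

\section{Construction of the metric}\label{sec:metric}
Fix an admissible bundle $E$, and let $B=\{t\le-1/2\}\subset S^9$. Combine the product connections of the two trivializations in Lemma~\ref{lem:subgroup} by an invariant partition of unity. This gives an invariant metric connection on $E$, which we take to be the product connection on $\{t\ge-3/4\}$.

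\subsection{A long convex base}
Given $0<\delta<1$, choose a smooth function $P:\R\to\R$ with
\begin{equation}\label{eq:P}
P(t)=1-t^2\ \text{ for }t\le-\tfrac12,\qquad P''<0,\qquad P'(-\tfrac14)=0,\qquad P'>-\delta.
\end{equation}
For this, continue $P'$ from its value $1$ at $t=-1/2$ with negative derivative, so that it vanishes at $-1/4$ and stays above $-\delta$. Then $P\le\frac34+\frac14=1$, $P(0)>0$, and $P\to-\infty$ at both ends. Hence
\[
M=\{(t,x):|x|^2=P(t)\}\subset\R^{10}
\]
is a compact invariant convex hypersurface that encloses the origin. Its part in $\{t\le-1/2\}$ is the round cap $B$. Radial projection $M\to S^9$ is an equivariant diffeomorphism fixing $B$, and we use it to transfer $E$ and its connection to $M$.

The hypersurface $M$ is the zero set of $\Psi=\frac12(|x|^2-P(t))$. Put
\[
b=\Hess\Psi=|dx|^2-\tfrac12P''dt^2>0,\qquad n=|\nabla\Psi|>0.
\]
A geodesic $\gamma$ of $M$ has acceleration $-n^{-2}b(\gamma',\gamma')\nabla\Psi$, and $\partial_t\Psi=-P'/2$. Together with \eqref{eq:gauss}, this gives
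\begin{equation}\label{eq:base}
\cK_M(X,Y)=\frac{b(X,X)b(Y,Y)-b(X,Y)^2}{n^2},\qquad \Hess_Mt=\frac{P'}{2n^2}\,b.
\end{equation}
On $B$ the curvature is one and $\Hess_Mt(X,X)=-t|X|^2\ge\frac12|X|^2$.

\subsection{The sphere bundle as a hypersurface}
Give the total space of $E\to M$ the connection metric, in which a curve $v(s)$ over $\gamma(s)$ has squared speed $|\gamma'|^2+|Dv/ds|^2$. The group $S^3$ acts by isometries. The projection is a Riemannian submersion with flat totally geodesic fibers \cite[Chapter 9]{Besse}. Over $M\setminus B$ the metric is that of the Riemannian product with $\Hh$. We split tangent vectors as $A=X+U$, with $X$ horizontal and $U$ vertical.

Varying $v(s)$ over a fixed curve $\gamma$ shows that geodesics satisfy $D^2v/ds^2=0$. Hence $\Hess(\frac12|v|^2)(A,A)=|U|^2$. For $\Lambda,r>0$ define
\[
\lambda=\Lambda r^4,\qquad \Phi=\tfrac12\bigl(|v|^2+\lambda t-r^2\bigr),\qquad S=\{\Phi=0\}\subset E,
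\]
where $t$ is regarded as a function on $E$. Then
\begin{equation}\label{eq:hess}
\Hess\Phi(A,A)=|U|^2+\tfrac\lambda2\Hess t(A,A),\qquad
|\nabla\Phi|^2=|v|^2+\tfrac{\lambda^2}4|\nabla t|^2.
\end{equation}
From now on $r$ is small compared with $\Lambda$ and $P$. Since $M$ is compact and $\lambda=O(r^4)$, we may assume that on $S$
\begin{equation}\label{eq:size}
\tfrac12r^2\le|v|^2\le|\nabla\Phi|^2\le2r^2.
\end{equation}
The map $v\mapsto v/|v|$ then identifies $S$ equivariantly with $S(E)$. We give $\Sigma(E)=S/S^3$ the quotient of the induced metric on $S$.

\section{Curvature estimates and completion of the proof}\label{sec:curvature}
By O'Neill's formula \cite{ONeill}, it is enough to show that $S$ has positive curvature on planes orthogonal to the $S^3$-orbits. We treat the cap and its complement in turn.

\subsection{Planes over the cap}
Every two-plane tangent to $E$ has an orthonormal basis $A_1=X+U$, $A_2=Y+V$ with $X\perp Y$ and $U\perp V$. To find one, diagonalize the squared length of the horizontal component. For such a basis put
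\[
h=|X||Y|,\qquad m^2=|X|^2|V|^2+|Y|^2|U|^2,\qquad u=|U||V|,
\]
so that $h^2+m^2+u^2=1$.

\begin{lemma}\label{lem:ambient}
There is a constant $C\ge1$, depending only on the bundle and connection over $B$, such that at every point $v\in E$ over $B$ with $|v|\le1$,
\begin{align}
\cK_E(A_1,A_2)&\ge(1-C|v|)h^2-C|v|hm-Chu,\label{eq:ambient}\\
\Hess t(A,A)&\ge\tfrac12|X|^2-C|X||U|\quad\text{for all }A=X+U.\label{eq:hesst}
\end{align}
\end{lemma}
\begin{proof}
The region in question is compact, and its metric does not involve $P$, $\Lambda$ or $r$. Because the fibers are flat and totally geodesic, curvature components with at least three vertical entries vanish. Therefore
\begin{align*}
\cK_E(A_1,A_2)={}&\cK_E(X,Y)+\bigl[\cK_E(X,V)+\cK_E(U,Y)\bigr]\\
&+2\bigl[R(X,Y,Y,U)+R(X,Y,V,X)\bigr]\\
&+2\bigl[R(X,Y,V,U)+R(X,V,Y,U)\bigr].
\end{align*}
The first bracket is nonnegative, by O'Neill's formula for the vertizontal curvature of a submersion with totally geodesic fibers \cite{ONeill}. The third is bounded by a constant times $|X||Y||U||V|=hu$.

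The zero section is the fixed set of the isometry $v\mapsto-v$. It is thus totally geodesic, and it has curvature one over $B$. So at $v=0$ we have $\cK_E(X,Y)=h^2$, and all components with exactly one vertical entry vanish. By smoothness, $\cK_E(X,Y)\ge(1-C|v|)h^2$, and the second bracket is bounded by a constant times
\[
|v|\,|X||Y|\bigl(|Y||U|+|X||V|\bigr)\le\sqrt2\,|v|hm.
\]
This proves \eqref{eq:ambient}.

Horizontal geodesics project to geodesics, so $\Hess t(X,X)=\Hess_Mt(X,X)\ge\frac12|X|^2$. Vertical geodesics stay in a fiber, so $\Hess t(U,U)=0$. The mixed term is bounded by compactness, and \eqref{eq:hesst} follows.
\end{proof}

\begin{proposition}\label{prop:cap}
Let $\Lambda=160C^2$. For every $P$ as in \eqref{eq:P} and all sufficiently small $r$, the hypersurface $S$ has positive curvature on every two-plane over $B$.
\end{proposition}
\begin{proof}
Assume $r<1/(4C)$ and $\lambda C^2\le1$. By \eqref{eq:hess} and \eqref{eq:hesst},
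\[
\Hess\Phi(A,A)\ge|U|^2+\tfrac\lambda4|X|^2-\tfrac\lambda2C|X||U|
\ge\tfrac12|U|^2+\tfrac\lambda8|X|^2.
\]
The form on the right is diagonal in the basis $A_1,A_2$, and the determinant is monotone on positive forms. Hence
\[
\det\bigl(\Hess\Phi(A_i,A_j)\bigr)\ge\tfrac14u^2+\tfrac\lambda{16}m^2.
\]
Insert this and \eqref{eq:ambient} into \eqref{eq:gauss}. Using \eqref{eq:size}, and then $\xi\xi'\le\frac18\xi^2+2\xi'^2$ twice, we get
\begin{align*}
\cK_S(A_1,A_2)
&\ge\tfrac12h^2-\sqrt2\,Crhm-Chu+\frac{\Lambda r^2}{32}m^2+\frac{u^2}{8r^2}\\
&\ge\tfrac14h^2+\Bigl(\frac\Lambda{32}-4C^2\Bigr)r^2m^2+\Bigl(\frac1{8r^2}-2C^2\Bigr)u^2.
\end{align*}
All three coefficients are positive.
\end{proof}

\subsection{Planes outside the cap}
\begin{proposition}\label{prop:outside}
Let $\delta=1/(2\Lambda)$. For all sufficiently small $r$, the hypersurface $S$ has positive curvature on every two-plane over $M\setminus B$ that is orthogonal to the $S^3$-orbit.
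\end{proposition}
\begin{proof}
Assume $\lambda^2\le-2P''(t)$ on the compact set $M$. We work at a point $(t,x,v)$ of the product $(M\setminus B)\times\Hh$. Let $A=X+U$ be tangent to $S$ and orthogonal to the orbit, and write $X=(\tau,\xi)$ in the coordinates $(t,x)$. These conditions say that
\[
\langle U,v\rangle=-\tfrac\lambda2\tau,\qquad
\langle U,ev\rangle=-\langle\xi,e\cdot x\rangle\quad(e=i,j,k),
\]
where $e\cdot x$ is the infinitesimal action. The vectors $v,iv,jv,kv$ form an orthogonal basis of $\Hh$, and each has length $|v|$. The three vectors $e\cdot x$ are orthogonal and have length at most $|x|\le1$. Thus
\begin{equation}\label{eq:graph}
|v|^2|U|^2\le\tfrac{\lambda^2}4\tau^2+|\xi|^2\le b(X,X).
\end{equation}

In particular, $A\mapsto b(X,X)$ is positive definite on the given plane. Choose a basis $A_1=X+U$, $A_2=Y+V$ with $X,Y$ orthonormal for $b$ and $U\perp V$. By \eqref{eq:graph}, both $|U|^2$ and $|V|^2$ are at most $|v|^{-2}$. Equations \eqref{eq:gauss}, \eqref{eq:base} and \eqref{eq:hess} give
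\[
\cK_S(A_1,A_2)=\frac1{n^2}+\frac{(|U|^2-\rho)(|V|^2-\rho)}{|\nabla\Phi|^2},
\qquad \rho=-\frac{\lambda P'}{4n^2}<\frac{\lambda\delta}{4n^2}.
\]
We are done unless the numerator is negative. In that case $\rho>0$, one factor lies in $[-\rho,0)$, and the other lies in $(0,|v|^{-2}]$. By \eqref{eq:size},
\[
\cK_S(A_1,A_2)\ge\frac1{n^2}\Bigl(1-\frac{\lambda\delta}{4|v|^4}\Bigr)
\ge\frac{1-\Lambda\delta}{n^2}=\frac1{2n^2}>0.\qedhere
\]
\end{proof}

\subsection{Order of the choices and conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
The connection over $B$ determines $C$. Put $\Lambda=160C^2$ and $\delta=1/(2\Lambda)$, and choose $P$ as in \eqref{eq:P}. This choice leaves the data over $B$, and hence $C$, unchanged. Finally take $r$ small enough for \eqref{eq:size} and Propositions~\ref{prop:cap} and~\ref{prop:outside}. The action on $S$ is free and isometric, and all planes orthogonal to its orbits have positive curvature. O'Neill's formula gives $\sec>0$ on $S/S^3=\Sigma(E)$.
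\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:subgroup} and Propositions~\ref{prop:kervaire} and~\ref{prop:su3}, the group $\mathcal S$ contains the four distinct classes $0$, $K$, $\Sigma_Q$ and $K+\Sigma_Q$. Each has a metric with $\sec>0$ by Theorem~\ref{thm:curvature}, and so lies in $\ker\alpha$ by Proposition~\ref{prop:obstruction}. This kernel has order four by (T1) and (T2). It therefore consists of these four classes. Proposition~\ref{prop:obstruction} rules out $\sec\ge0$ on the other four.

Lastly, (T3) and (T5) give $p(C_\eta)=[\eta\epsilon]=[\nu^3]=p(\Sigma_Q)$. Hence $\{\Sigma_Q,K+\Sigma_Q\}=\{C_\eta,K+C_\eta\}$, which is the list in the statement.
\end{proof}

\begin{remark}
The curvature estimates do not use the dimension of the base, and the representation enters them only through \eqref{eq:graph}. For any other orthogonal action of $S^3$ on the variable $x$, the right side of \eqref{eq:graph} is multiplied by a constant $L\ge1$. The same proof then applies with $\delta=1/(2\Lambda L)$.
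\end{remark}

\end{document}
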